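\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{corr}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\HH{{\mathcal H}}
\def\M{{\mathcal M}}
\def\NN{{\mathcal N}}
\def\ZZ{{\mathcal Z}}
\def\Dir{\slashed{D}}
\def\sa{{\mathsf a}}
\def\f{{\frac{n}{2}}}

\numberwithin{equation}{section}

\title[Recursive formulas on forms, spinors and tensors]
{On the recursive structure of conformally covariant operators on
forms, spinors and tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} Juhl's recursive formula writes each GJMS-operator
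as a linear combination of compositions of lower order
GJMS-operators, up to a second-order operator. We prove that it is
the scalar case of a formula for arbitrary tensor-spinor bundles. The
coefficients are explicit products determined by Casimir eigenvalues,
and under a non-resonance condition all factors are conformally
covariant. For spinors this condition always holds. We obtain
recursive and explicit formulas for all conformal powers of the Dirac
operator, which solves a problem raised by Fischmann, Krattenthaler
and Somberg. For differential forms we obtain recursive formulas for
the Branson-Gover operators of general metrics, including the
resonant cases. One of these formulas has a remainder of order zero.
This sharpens the recursive structure even for the subcritical
GJMS-operators.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
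\section{Introduction}

Let $(M,g)$ be a Riemannian manifold of dimension $n \ge 3$, and let
$\Delta=-\delta d$ be its Laplacian on functions. Graham, Jenne,
Mason and Sparling \cite{GJMS} constructed natural operators $P_{2N}$
with leading part $\Delta^N$ such that
$$
e^{(\f+N)\varphi}\circ P_{2N}(e^{2\varphi}g)
= P_{2N}(g)\circ e^{(\f-N)\varphi}, \quad \varphi\in C^\infty(M).
$$
Here $N\ge 1$ is arbitrary if $n$ is odd, and $2N\le n$ if $n$ is
even. Written out in terms of curvature, these GJMS-operators soon
fill pages. Juhl \cite{J1} discovered that they become simple when
they are expressed through one another. He considered the sums
\begin{equation}\label{juhl}
\M_{2N} = \sum_{|J|=N} (-1)^{s-1}
\frac{N!(N-1)!}{\prod_{l=1}^s J_l!(J_l-1)!}
\prod_{l=1}^{s-1}\frac{1}{J_l+J_{l+1}} \; P_{2J_1}\cdots P_{2J_s}
\end{equation}
over all compositions $J=(J_1,\dots,J_s)$ of $N$. Conjecture 11.1 of
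\cite{J1} says that $\M_{2N}$ has order at most two, and that its
main part is given by a Taylor coefficient of $g_r^{-1}$, where
$g_+=r^{-2}(dr^2+g_r)$ is the Poincar\'e-Einstein metric of $g$. In
\cite{J1} this is confirmed for $N\le 3$ and for special metrics, and
a conformally covariant fourth power of the predicted shape is
constructed in dimension $8$.

The conjecture was proved by Juhl \cite{J2}, and again by Fefferman
and Graham \cite{FG2}. Both works also give the inverse of
\eqref{juhl}, an explicit formula for $P_{2N}$ in terms of the
$\M_{2k}$. The passage between the two formulas rests on a summation
identity of Krattenthaler. Chern and Yan \cite{CY} extended the
explicit formula to certain bidifferential operators on functions.

Much less has been known on other bundles. The Dirac operator $\Dir$
has conformally covariant odd powers $\D_{2N+1}$ \cite{HS},
\cite{GMP}. Fischmann \cite{F} found analogs of \eqref{juhl} in the
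orders $3$ and $5$, with first-order remainders, and predicted the
same structure in all orders. The generating function of the
remainders, the holographic deformation of the Dirac operator, was
asked for in \cite{FS1} and remained conjectural in \cite{FKS}. On
$p$-forms there are the Branson-Gover operators \cite{BG}, \cite{AG}
\begin{equation}\label{leading}
L_{2N}^{(p)} = (a+N)(\delta d)^N+(a-N)(d\delta)^N + LOT,
\quad a=\f-p,
\end{equation}
where $LOT$ denotes lower order terms. Closed formulas for them are
available for Einstein metrics \cite{GS}, \cite{FS2}. For general
metrics we know of no analog of \eqref{juhl}, not even a conjectural
one. A literal analog is impossible: for $0<p<n$, the leading parts
of $L_4^{(p)}$ and $(L_2^{(p)})^2$ are not proportional.

In this paper we extend Juhl's theorem to all tensor-spinor bundles.
Such a bundle for $g_+$ splits along $M$ into bundles $E_i$ on which
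the Casimir operator of $\mathfrak{so}(n)$ has eigenvalues $C_i$. To
a triple $\alpha=(k,j,i)$ with $j\ge1$ we attach the numbers
$$
\ell_\alpha=\frac j2+\frac{C_i-C_k}{2j}, \qquad
\rho_\alpha=\frac j2-\frac{C_i-C_k}{2j}
$$
and an operator $R_\alpha:\Gamma(E_i)\to\Gamma(E_k)$ of order at most
$j$. It is conformally covariant, with $\f+\ell_\alpha$ and
$\f-\rho_\alpha$ in place of $\f\pm N$. Theorem \ref{main} states
that the sum
\begin{equation}\label{intro-sum}
\sum \; \prod_{l=1}^{s-1}
\frac{1}{\rho_{\alpha_l}+\ell_{\alpha_{l+1}}} \;
R_{\alpha_1}\cdots R_{\alpha_s}
\end{equation}
over all composable sequences with given source, target and sum of
the $j$'s is an explicit operator of order at most two. For the
trivial bundle, \eqref{intro-sum} is a multiple of \eqref{juhl}. The
main consequences are as follows.
\begin{itemize}
\item For spinors, we obtain the recursive formula and the explicit
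formula for all $\D_{2N+1}$, and we identify the holographic
deformation of $\Dir$ (Theorem \ref{dirac}).
\item For forms, the operators $R_\alpha$ turn out to be $d$,
$\delta$ and the Branson-Gover operators in two adjacent degrees.
Thus $L_{2N}^{(p)}$ is an explicit polynomial in $d$, $\delta$ and
lower order Branson-Gover operators, up to a second-order operator
(Theorem \ref{forms}). For even $n$ this formula stops at the
critical order $2N=n-2p$. Theorem \ref{all-orders} covers the
remaining orders.
\item Using both neighbors of the degree $p$, we reduce the
remainder to order {\em zero}. In particular, up to multiplication by
a function, every subcritical GJMS-operator is an explicit polynomial
in conformally covariant operators of lower order on functions and
$1$-forms (Corollary \ref{scalar-zero}).
\end{itemize}
For a general bundle, a denominator in \eqref{intro-sum} may vanish.
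In such a resonant case Theorem \ref{main} only gives an identity
between Laurent coefficients, and we do not claim that these are
conformally covariant. We return to this limitation in Section
\ref{comments}.

The proofs need no summation identities. We expand the formal
eigensections of the Laplacian of $g_+$ in partial fractions with
respect to the spectral parameter, and let that parameter tend to
infinity. Several ingredients come from earlier work. Conformally
covariant operators appear as residues or obstructions in \cite{GZ},
\cite{AG} and \cite{GMP}. Conjugation by the square root of the
volume ratio is the key step of \cite{FG2}. For functions, the
residue relation \eqref{residue} corresponds to the factorization
identities of Juhl's residue families \cite{J2}, and interpolation in
the spectral parameter occurs in Section 8 of \cite{J1}. The
recovery of a potential from the poles of its Jost solutions is
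classical in inverse scattering theory (see \cite{Ga}), where
\eqref{partial} plays the role of the Marchenko equation.

Section \ref{algebra} contains the algebraic part of the argument. In
Section \ref{bundles} we prove the general theorem, and in Section
\ref{spinors} we apply it to spinors. Section \ref{hodge} determines
the operators $R_\alpha$ for the Hodge Laplacian. The resulting
formulas for forms are proved in Section \ref{BG-rec}. Section
\ref{comments} describes what remains open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The operators $R_\alpha$}\label{algebra}

Let $\A$ be an associative complex algebra with unit, and let
$1=e_1+\dots+e_h$ be a decomposition into orthogonal idempotents. Put
$\theta=r\partial_r$. For $\tau\in\mathbb C^h$ and a formal series
$X(r)=\sum_{j\ge1}X_jr^j$ with coefficients in $\A$, we consider
\begin{equation}\label{H}
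\HH=\theta^2-T+X(r), \qquad T=\tau_1e_1+\dots+\tau_he_h.
\end{equation}
This operator acts from the left on the spaces $r^\nu\A[[r]]$,
$\nu\in\mathbb C$.

\begin{defn} An {\em arrow} with source $i$, target $k$ and degree
$|\alpha|=j\ge1$ is a triple $\alpha=(k,j,i)$. We set
$$
X_\alpha=e_kX_je_i, \qquad
\ell_\alpha=\frac j2+\frac{\tau_k-\tau_i}{2j}, \qquad
\rho_\alpha=\frac j2-\frac{\tau_k-\tau_i}{2j}.
$$
A {\em word} is a sequence $I=(\alpha_1,\dots,\alpha_s)$, $s\ge1$, in
which the source of $\alpha_l$ is the target of $\alpha_{l+1}$. Its
degree is $|I|=\sum|\alpha_l|$. Its composite $\langle I\rangle$ is
the arrow of degree $|I|$ from the source of $\alpha_s$ to the target
of $\alpha_1$. We write $X_I=X_{\alpha_1}\cdots X_{\alpha_s}$, and
likewise for other families indexed by arrows. Finally, let
\begin{equation}\label{c}
c_I=\prod_{l=1}^{s-1}\frac1{\rho_{\alpha_l}+\ell_{\alpha_{l+1}}}.
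\end{equation}
We call $\tau$ {\em regular up to degree $N$} if
$\rho_\beta+\ell_\alpha\ne0$ for all words $(\beta,\alpha)$ of degree
at most $N$. We call it {\em generic} if it is regular up to every
degree and its entries are distinct.
\end{defn}

Only the differences of the $\tau_i$ matter. Each
$\rho_\beta+\ell_\alpha$ is an affine function of $\tau$ which is
positive at $\tau=0$. Hence generic $\tau$ are dense. The definitions
give
\begin{equation}\label{lr}
\ell_\alpha+\rho_\alpha=j, \qquad
\ell_\alpha^2-\tau_k=\rho_\alpha^2-\tau_i,
\end{equation}
and for a word $(\beta,\alpha)$ with composite $\gamma$ they give
\begin{equation}\label{composite}
\rho_\gamma-\rho_\alpha
=\frac{|\beta|}{|\gamma|}\,(\rho_\beta+\ell_\alpha).
\end{equation}

We look for solutions of $\HH\psi=(\nu^2-\tau_i)\psi$ of the form
$$
\psi_i(\nu)=r^\nu f_i(\nu), \qquad
f_i(\nu)=\sum_{j\ge0}f_{i,j}(\nu)r^j, \qquad f_{i,0}=e_i.
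$$
The equation says that, for every arrow $\alpha=(k,j,i)$,
\begin{equation}\label{recursion}
2j(\nu+\rho_\alpha)\,e_kf_{i,j}=-e_k\sum_{l=1}^jX_lf_{i,j-l}.
\end{equation}
For all but countably many $\nu$ it has the unique solution
\begin{equation}\label{f-explicit}
e_kf_{i,j}(\nu)=\sum_{\langle I\rangle=\alpha}(-1)^sX_I
\prod_{l=1}^s\frac1{2|\gamma_l|(\nu+\rho_{\gamma_l})}, \qquad
\gamma_l=\langle\alpha_l,\dots,\alpha_s\rangle.
\end{equation}
Suppose that $\tau$ is regular up to degree $j$. By
\eqref{composite}, we have $\rho_\gamma\ne\rho_\alpha$ for every
arrow $\gamma$ with source $i$ and degree less than $j$. So the
$f_{i,l}$ with $l<j$ are holomorphic at $-\rho_\alpha$, and
$e_kf_{i,j}$ has at most a simple pole there. We define $R_\alpha$ as
its residue:
\begin{equation}\label{R}
R_\alpha=\frac1{2|\alpha|}\sum_{\langle I\rangle=\alpha}(-1)^sX_I
\prod_{l=2}^s\frac1{2|\gamma_l|(\rho_{\gamma_l}-\rho_\alpha)}.
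\end{equation}

\begin{thm}[{\bf Inversion formula}]\label{inversion} If $\tau$ is
regular up to degree $|\alpha|$, then
\begin{equation}\label{inv}
X_\alpha=-2|\alpha|\sum_{\langle I\rangle=\alpha}c_IR_I.
\end{equation}
\end{thm}

We deduce this from a second expansion of $f_i$.

\begin{lemm}\label{fractions} Let $\tau$ be generic. Then all poles
of the coefficients of $f_i$ are simple, and for $\alpha=(k,j,i)$,
\begin{equation}\label{residue}
\Res_{\nu=-\rho_\alpha}\psi_i(\nu)=\psi_k(\ell_\alpha)R_\alpha.
\end{equation}
Moreover,
\begin{align}
f_i(\nu)&=e_i+\sum_{\alpha=(k,j,i)}
\frac{r^jf_k(\ell_\alpha)R_\alpha}{\nu+\rho_\alpha}\label{partial}\\
&=e_i+\sum_I\frac{r^{|I|}c_IR_I}{\nu+\rho_{\alpha_s}},\label{words}
\end{align}
where the sums run over all arrows and all words with source $i$,
respectively.
\end{lemm}

\begin{proof} Distinct arrows with source $i$ have distinct values of
$\rho$. For different degrees this follows from \eqref{composite},
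and for equal degrees it holds because the $\tau_k$ are distinct. By
\eqref{f-explicit}, all poles are therefore simple, and the left-hand
side of \eqref{residue} has the form
$r^{\ell_\alpha}(R_\alpha+O(r))$. Taking residues in the
eigenequation and using \eqref{lr}, we see that this series is an
eigenvector of $\HH$ with eigenvalue $\ell_\alpha^2-\tau_k$. So its
coefficients obey the recursion \eqref{recursion} for the source $k$
and $\nu=\ell_\alpha$. The factors $\ell_\alpha+\rho_\beta$ in that
recursion do not vanish. Hence the series is determined by its
leading coefficient $R_\alpha=e_kR_\alpha$, which proves
\eqref{residue}.

For $j\ge1$, the rational function $f_{i,j}$ vanishes at infinity by
\eqref{f-explicit}. Thus it is the sum of its polar parts. This is
\eqref{partial}. Now we substitute \eqref{partial} for
$f_k(\ell_\alpha)$ into its own right-hand side and iterate. Each
step raises the power of $r$, and we obtain \eqref{words}.
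\end{proof}

\begin{proof}[Proof of Theorem \ref{inversion}] Both sides of
\eqref{inv} are rational in $\tau$, so we may assume that $\tau$ is
generic. Let $\alpha=(k,j,i)$. By \eqref{f-explicit}, the limit of
$\nu e_kf_{i,j}(\nu)$ for $\nu\to\infty$ is $-X_\alpha/(2j)$. By
\eqref{words}, it is $\sum_{\langle I\rangle=\alpha}c_IR_I$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Recursive formulas on tensor-spinor bundles}\label{bundles}

We use the following facts from \cite{FG1}. There is a smooth even
family $g_r$ with $g_0=g$ for which $g_+=r^{-2}(dr^2+g_r)$ is
asymptotically Einstein on $(0,\varepsilon)\times M$. For odd $n$,
all Taylor coefficients of $g_r$ are natural tensors of $g$. For even
$n$, this holds for the coefficients of order less than $n$ and for
the trace of the coefficient of order $n$. If $\hat g=e^{2\varphi}g$,
then a diffeomorphism which fixes $M$ pointwise brings $g_+$ into the
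corresponding form for $\hat g$, with $\hat r=e^\varphi r+O(r^2)$.

All identities below hold in every degree for any such $g_r$. When we
call an operator natural or conformally covariant, we assume for even
$n$ that its degree is less than $n$ (at most $n$ for the Laplacian
on functions). We write
$$
v(r)=\frac{vol(g_r)}{vol(g)}, \qquad w=\sqrt v, \qquad
S=\tfrac12\,g_r^{-1}\partial_rg_r.
$$

Let $V$ be a finite-dimensional complex representation of $O(n+1)$,
or of $Spin(n+1)$ if $M$ is spin. We assume that the Casimir operator
of $\mathfrak{so}(n+1)$ is a scalar on $V$, as it is for irreducible
$V$. Then $V$ defines a bundle $E_+$ for $g_+$ and, by restriction, a
bundle $E$ on $(M,g)$. Let $E=E_1\oplus\dots\oplus E_h$ be the
decomposition by the eigenvalues $C_i$ of the Casimir operator of
$\mathfrak{so}(n)$, normalized to be $p(n-p)$ on $p$-forms. On $E_+$
we consider
$$
\square=-\nabla^*\nabla+\ZZ.
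$$
Here the endomorphism $\ZZ$ is an equivariant linear function of the
curvature tensor of $g_+$ which is a scalar for constant curvature.
One may take $\ZZ=0$. Other choices give the negatives of the Hodge
Laplacian and of the square of the Dirac operator.

We extend a local orthonormal frame $\xi_1,\dots,\xi_n$ of $g$ by
parallel transport along the $r$-lines for $dr^2+g_r$, i.e., by
$\partial_r\xi_b=-S\xi_b$. Then
\begin{equation}\label{frame}
(\theta,r\xi_1,\dots,r\xi_n)
\end{equation}
is an orthonormal frame of $g_+$ which is $g_+$-parallel along these
lines. It identifies sections of $E_+$ with $r$-dependent sections of
$E$. In this identification we put $U\psi=r^{n/2}w^{-1}\psi$.

\begin{lemm}\label{normal} Up to an additive constant,
$U^{-1}\square U$ has the form \eqref{H}, where $\A$ is the algebra
of differential operators on $E$, $e_i$ is the projection onto $E_i$,
and $\tau_i=-C_i$. The operators $X_j$ are natural, and
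$$
X(r)=r^2g_r^{bc}\nabla_b\nabla_c+\text{terms of order at most one}.
$$
\end{lemm}

\begin{proof} Let $Y_c$ be the action on $V$ of the infinitesimal
rotation which takes $\theta$ to $r\xi_c$. Let $\nabla^r$ be the
connection induced by $g_r$. The Levi-Civita connection of $g_+$
satisfies $\nabla_{r\xi}\theta=r(rS-1)\xi$ for $\xi$ tangent to $M$.
Hence, on $E_+$,
$$
\nabla_\theta=\theta, \qquad
\nabla_{r\xi}=r\nabla^r_\xi+{\mathsf B}(\xi), \qquad
{\mathsf B}(\xi_b)=\sum_c(rS_{bc}-\delta_{bc})Y_c.
$$
With $\zeta=\sum_b\nabla^r_{\xi_b}\xi_b$ and
$\mu=\frac12(n-\theta\log v)$, it follows that
$$
-\nabla^*\nabla=\theta^2-2\mu\theta
+\sum_b\big(r\nabla^r_{\xi_b}+{\mathsf B}(\xi_b)\big)^2
-r^2\nabla^r_\zeta-r{\mathsf B}(\zeta).
$$
Since $U^{-1}\theta U=\theta+\mu$, conjugation by $U$ turns the first
two terms into $\theta^2+\theta(\mu)-\mu^2$. The other terms only
differentiate along $M$. The curvature tensor of $g_+$ in the frame
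\eqref{frame} is smooth up to $r=0$, where it has constant curvature
$-1$. So $U^{-1}\square U-\theta^2$ is a smooth family of operators
on $M$ with the asserted second-order part. At $r=0$ it equals
$\sum Y_c^2$ plus a constant, and $\sum Y_c^2$ is the Casimir
operator of $\mathfrak{so}(n)$ minus that of $\mathfrak{so}(n+1)$.
Finally, $X_j$ is a universal expression in the Taylor coefficients
of $g_r$ of order at most $j$.
\end{proof}

We identify the bundles $E$ of $g$ and $e^{2\varphi}g$ by means of
the frames $\xi_b$ and $e^{-\varphi}\xi_b$.

\begin{thm}[{\bf Recursive formulas on tensor-spinor bundles}]
\label{main} Let $\alpha=(k,j,i)$ be an arrow.
\begin{enumerate}
\item[(a)] $X_\alpha$ has order at most two, and at most one if
$k\ne i$. For $k=i$, its second-order part is the coefficient of
$r^j$ in $r^2g_r^{bc}\nabla_b\nabla_c$.
\item[(b)] Let $\tau$ be regular up to degree $j$. Then
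$R_\alpha:\Gamma(E_i)\to\Gamma(E_k)$ is a natural operator of order
at most $j$. It satisfies
\begin{equation}\label{covariance}
e^{(\f+\ell_\alpha)\varphi}\circ R_\alpha(e^{2\varphi}g)
=R_\alpha(g)\circ e^{(\f-\rho_\alpha)\varphi}
\end{equation}
and
\begin{equation}\label{main-rec}
R_\alpha=-\sum_{\langle I\rangle=\alpha,\;I\ne(\alpha)}c_IR_I
-\frac1{2j}X_\alpha.
\end{equation}
\item[(c)] If $\tau$ is not regular up to degree $j$, replace it by
$(1+\epsilon)\tau$ in \eqref{c} and \eqref{R}. Then \eqref{main-rec}
holds as an identity of Laurent series in $\epsilon$ whose
coefficients are natural operators.
\end{enumerate}
\end{thm}

\begin{proof} Part (a) is contained in Lemma \ref{normal}. In
particular, $X_l$ has order at most $l$, so that \eqref{R} gives the
naturality and the order of $R_\alpha$. Formula \eqref{main-rec} is
Theorem \ref{inversion}. Part (c) follows as well, since the affine
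functions $\rho_\beta+\ell_\gamma$ of $\epsilon$ are positive at
$\epsilon=-1$ and hence do not vanish identically.

It remains to prove \eqref{covariance}. The frames \eqref{frame} for
$g$ and $\hat g=e^{2\varphi}g$ differ by a rotation which is smooth
up to $M$ and is the identity on $M$. Therefore $U^{-1}\hat U$ maps
$\hat r^\lambda u$, where $u\in\Gamma(E)$, to a formal series
$$
r^\lambda\big(e^{(\f+\lambda)\varphi}u+O(r)\big)
$$
with coefficients that are entire in $\lambda$. This map intertwines
$\hat\HH$ and $\HH$. The uniqueness of $\psi_i(\nu)$ yields
$U^{-1}\hat U\hat\psi_i(\nu)=\psi_i(\nu)e^{(\f+\nu)\varphi}$. In
terms of coefficients,
\begin{equation}\label{law}
f_{i,j}(\nu)\,e^{(\f+\nu)\varphi}
=e^{(\f+\nu+j)\varphi}\hat f_{i,j}(\nu)
+\sum_{l<j}\Xi_{j,l}(\nu)\hat f_{i,l}(\nu)
\end{equation}
with differential operators $\Xi_{j,l}(\nu)$ that are entire in
$\nu$. So far we have not used regularity. It ensures that the last
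sum is holomorphic at $-\rho_\alpha$. We apply $e_k$, take residues
and obtain \eqref{covariance}.
\end{proof}

\begin{ex}\label{scalar} Let $V$ be trivial and $\ZZ=0$. An arrow is
just a degree $j$, we have $\ell=\rho=j/2$, and $X(r)$ is even. By
\cite{GZ}, the residue $R_{2N}$ is a constant multiple of $P_{2N}$.
The word $(2,\dots,2)$ in \eqref{R} fixes the constant:
\begin{equation}\label{kappa}
R_{2N}=(-1)^N\kappa_NP_{2N}, \qquad
\kappa_N=\frac{(-1)^{N-1}}{4^NN!(N-1)!}.
\end{equation}
Now \eqref{inv} says that the sum \eqref{juhl} equals
$4^{N-1}(N-1)!^2X_{2N}$. This is the theorem of \cite{J2} and
\cite{FG2}.
\end{ex}

\begin{ex}\label{symmetric} Let $V$ consist of the trace-free
symmetric tensors of rank $m$. Then $E$ is the sum of the bundles of
trace-free symmetric tensors of ranks $i=0,\dots,m$, and
$C_i=i(i+n-2)$. We claim that $\tau$ is regular up to degree $N$
whenever $n-2>(N^2+m^2)^{3/2}$.

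Suppose that $\rho_\beta+\ell_\alpha=0$ for a word of degree at most
$N$ which leads from $i$ through $k$ to $l$. Put $y=\f-1$. By
\eqref{lr}, the three distinct points $(-\rho_\alpha,i+y)$,
$(\ell_\alpha,k+y)$ and $(\ell_\beta,l+y)$ lie on a circle about the
origin, whose radius is at least $y$. Their differences are integral
vectors of length at most $(N^2+m^2)^{1/2}$, so they span a triangle
of area at least $1/2$. The radius is the product of the sides
divided by four times the area. Hence $2y\le(N^2+m^2)^{3/2}$.
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conformal powers of the Dirac operator}\label{spinors}

Let $M$ be spin. The frames $\xi_b$ identify the spinor bundles of
$g_r$ and $g$. We define first-order operators $\M_{2N+1}$ on the
latter by
\begin{equation}\label{holo-dirac}
\Dir(r)=w\circ\Dir_{g_r}\circ w^{-1}
=\sum_{N\ge0}\frac{\M_{2N+1}}{N!^2}\Big(-\frac{r^2}4\Big)^N.
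\end{equation}
In particular, $\M_1=\Dir$. By the conformal powers
$\D_{2N+1}=\Dir^{2N+1}+LOT$ we mean the operators of \cite{GMP} (see
also Section 5 of \cite{FKS}). They are the normalized obstructions,
at $\nu=-N-\frac12$, to the formal solution of
$\Dir_{g_+}\phi=\sqrt{-1}\,\nu\phi$ with a prescribed leading term of
order $r^{n/2+\nu}$.

\begin{thm}[{\bf Universal formulas for powers of the Dirac operator}]
\label{dirac} Let $N\ge0$, and $2N+1<n$ if $n$ is even. Then
\begin{align}
\M_{2N+1}&=\sum_J\frac{(-1)^kN!^2}{\prod_lJ_l!^2}
\prod_{l=1}^{2k}\frac1{J_l+J_{l+1}+1}\;
\D_{2J_1+1}\cdots\D_{2J_{2k+1}+1},\label{dirac-rec}\\
\D_{2N+1}&=\sum_J\frac{N!^2}{\prod_lJ_l!^2}
\prod_{l=1}^{2k}\frac1{b_l}\;
\M_{2J_1+1}\cdots\M_{2J_{2k+1}+1}.\label{dirac-ex}
\end{align}
The sums run over all $k\ge0$ and all sequences
$J=(J_1,\dots,J_{2k+1})$ of non-negative integers with sum $N-k$. The
number $2b_l$ is the even one of $\sum_{m\le l}(2J_m+1)$ and
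$\sum_{m>l}(2J_m+1)$.
\end{thm}

\begin{proof} For the spin representation $V$, the bundle $E$ is the
spinor bundle of $M$ if $n$ is even, and the sum of two copies of it
if $n$ is odd. Put $q=r\Dir(r)$ in the first case and
$q=r\operatorname{diag}(\Dir(r),-\Dir(r))$ in the second. In the
second case, all polynomials in the coefficients $q_j$ of $q$ are
diagonal, and we restrict the final identities to the first copy.
Note that $q$ is odd in $r$.

Let ${\mathsf c}$ be Clifford multiplication by the unit normal
$\theta$ of the slices $\{r\}\times M$. Then ${\mathsf c}^2=-1$ and
${\mathsf c}q=-q{\mathsf c}$. The hypersurface formula of \cite{BGM}
states that ${\mathsf c}\Dir_{g_+}$ is the Dirac operator of the
slice (doubled as above for odd $n$) plus $\f H-\nabla_\theta$. Here
the mean curvature is given by $\f H=\mu$. Hence
$$
U^{-1}\Dir_{g_+}U={\mathsf c}(\theta-q), \qquad
-U^{-1}\Dir_{g_+}^2U=(\theta+q)(\theta-q)=\theta^2-\theta(q)-q^2.
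$$
We apply Section \ref{algebra} with $h=1$, $\tau=0$ and
$X=-\theta(q)-q^2$. This $\tau$ is generic.

Let $f^+$ and $f^-$ be the even and odd parts of $f(\nu)$ in $r$. The
series $\nu^{-1}(\theta-q)\psi(\nu)$ has leading term $r^\nu$ and is
an eigenvector of $(\theta-q)(\theta+q)$ with eigenvalue $\nu^2$.
This operator arises from $\HH$ by $r\mapsto-r$. By uniqueness,
\begin{equation}\label{first-order}
(\theta-q)\psi(\nu)=\nu r^\nu(f^+-f^-).
\end{equation}
In terms of coefficients,
\begin{equation}\label{dirac-recursion}
\sum_{l=1}^jq_lf_{j-l}=
\begin{cases} jf_j, & j \text{ even},\\
(2\nu+j)f_j, & j \text{ odd}.\end{cases}
\end{equation}
So $f^+$ commutes and $f^-$ anticommutes with ${\mathsf c}$. If
${\mathsf c}u=\sqrt{-1}\,u$, then \eqref{first-order} shows that
$U\psi(\nu)u$ is the formal eigenspinor with eigenvalue
$\sqrt{-1}\,\nu$. Thus $R_{2N+1}$ is a constant multiple of
$\D_{2N+1}$.

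By \eqref{dirac-recursion}, we have $R_j=0$ for even $j$. We solve
the same recursion at $\nu=-N-\frac12$. Each intermediate even degree
$j$ contributes the denominator $j$, and each of the $k$ intermediate
odd degrees contributes $-(2N+1-j)$. Therefore
\begin{equation}\label{dirac-R}
2R_{2N+1}=\sum_J\frac{q_{2J_1+1}\cdots q_{2J_{2k+1}+1}}
{(-4)^k\,b_1\cdots b_{2k}}.
\end{equation}
Put $\lambda_N=(-4)^{-N}N!^{-2}$, so that
$q_{2N+1}=\lambda_N\M_{2N+1}$ and
\begin{equation}\label{lambda}
\prod_l\lambda_{J_l}=\lambda_N\frac{(-4)^kN!^2}{\prod_lJ_l!^2}.
\end{equation}
By \eqref{dirac-R}, the right-hand side of \eqref{dirac-ex} equals
$2R_{2N+1}/\lambda_N$. Its leading part is $\Dir^{2N+1}$, since
$\prod b_l=N!^2$ for $J=(0,\dots,0)$. This proves
$2R_{2N+1}=\lambda_N\D_{2N+1}$ and \eqref{dirac-ex}.

Since $q^2$ is even, $X_{2N+1}=-(2N+1)q_{2N+1}$. So Theorem
\ref{inversion} gives
$$
q_{2N+1}=2\sum_J\prod_{l=1}^{2k}\frac1{J_l+J_{l+1}+1}\;
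R_{2J_1+1}\cdots R_{2J_{2k+1}+1}.
$$
Together with \eqref{lambda}, this is \eqref{dirac-rec}.
\end{proof}

\begin{ex} The first cases of \eqref{dirac-rec} are
$\D_3=\Dir^3+\M_3$ and
$$
\D_5=2(\D_3\Dir^2+\Dir^2\D_3)+\Dir\D_3\Dir-4\Dir^5+\M_5.
$$
These are the orders treated in \cite{F}. The next case is
\begin{align*}
\D_7={}&3(\D_5\Dir^2+\Dir^2\D_5)+\Dir\D_5\Dir
+6(\D_3^2\Dir+\Dir\D_3^2)+9\D_3\Dir\D_3\\
&-18(\D_3\Dir^4+\Dir^4\D_3)
-9(\Dir\D_3\Dir^3+\Dir^2\D_3\Dir^2+\Dir^3\D_3\Dir)\\
&+36\Dir^7+\M_7.
\end{align*}
On the round sphere, $\Dir(r)=(1-r^2/4)^{-1}\Dir$. Then
$\M_7=-36\Dir$, and the formula returns the known product
$\Dir(\Dir^2-1)(\Dir^2-4)(\Dir^2-9)$.
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Hodge Laplacian}\label{hodge}

For $V=\Lambda^p\mathbb C^{n+1}$ we have
$\Gamma(E)=\Omega^p\oplus\Omega^{p-1}$. We number these summands by
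$1$ and $2$. A superscript $[p]$ records the degree when necessary.

Let $W(r)$ be $w(r)$ times the isometry
$\Lambda^*(M,g_r)\to\Lambda^*(M,g)$ given by the frames $\xi_b$. It
is even in $r$ and preserves the $L^2$-products. A dot will denote
the derivative by $\theta$. In this and the next section we put
$$
D(r)=W\circ d\circ W^{-1}, \qquad q=rD(r), \qquad
\Phi=\dot WW^{-1}=\sum_{N\ge1}\Phi_{2N}r^{2N}.
$$
In the frames $\xi_b$ we have $\Phi=\frac r2\tr S-rS\#$, where $\#$
is the action as a derivation. So $\Phi$ is a symmetric endomorphism.

Let $\sa$ act on $\Omega^k$ by $\f-k$, and put $u=\sa-\Phi$. Then
$U^{-1}$ maps $\omega_1+\frac{dr}r\wedge\omega_2$ to
$(r^{-\sa}W\omega_1,r^{-\sa}W\omega_2)$, and it carries the
$L^2$-product of $g_+$ to that of $\frac{dr}r\,vol(g)$. Hence the
differential and the codifferential of $g_+$ become
\begin{equation}\label{dplus}
d_+=\begin{pmatrix}q&0\\ \theta+u&-q\end{pmatrix}, \qquad
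\delta_+=\begin{pmatrix}q^*&u-\theta\\0&-q^*\end{pmatrix}
\end{equation}
(compare Section 2 of \cite{AG}). The relation $d_+^2=0$ means that
$q^2=0$ and $\dot q=qu-uq$.

These relations are unchanged if a constant is added to $u$. So we
may let $\sa$ act on $\Omega^k$ by $t-k$, with a real parameter $t$,
while $q$ and $\Phi$ stay fixed. We write $a=t-p$. The geometric
value is $t=\f$. For every $t$, both $d_+$ and $\delta_+$ commute
with $\HH=-(d_+\delta_++\delta_+d_+)$. Multiplying out, we find that
$\HH$ has the form \eqref{H} with $\tau=(a^2,(a+1)^2)$ and
\begin{equation}\label{X-forms}
X=-\begin{pmatrix}\NN+\dot\Phi&2\dot q\\
2\dot q^*&\NN-\dot\Phi\end{pmatrix}, \qquad
\NN=qq^*+q^*q+\Phi^2-2\sa\Phi.
\end{equation}
Here $qq^*+q^*q$ is $r^2$ times the Hodge Laplacian of $g_r$,
conjugated by $W$.

Each $\rho_\beta+\ell_\alpha$ is a positive rational number plus a
rational multiple of $2a+1$. Thus $\tau$ is generic for irrational
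$t$. We show next that most of the $R_\alpha$ vanish.

\begin{lemm}\label{letters} For all $t$,
\begin{equation}\label{susy}
\delta_+\psi_1(\nu)=0, \qquad d_+\psi_2(\nu)=0, \qquad
d_+\psi_1^{[p]}(\nu)=(\nu+a)\,\psi_2^{[p+1]}(\nu).
\end{equation}
Let $t$ be irrational. Then $R_{(1,1,2)}=d$ and
$R_{(2,1,1)}=\delta$. Apart from these, only the operators
$R_{(i,2N,i)}$ can be non-zero, and on $\Omega^p$,
\begin{equation}\label{AB}
(a+N)R^{[p]}_{(1,2N,1)}=(a-N)R^{[p+1]}_{(2,2N,2)}.
\end{equation}
\end{lemm}

\begin{proof} In each identity of \eqref{susy}, the difference of
both sides is an eigenvector of $\HH$ with eigenvalue $\nu^2$ plus a
constant. By \eqref{dplus}, it is $O(r^{\nu+1})$. If it had a
non-zero leading term of order $r^{\nu+j}$, $j\ge1$, then
$(\nu+j)^2-\nu^2$ would equal one of two constants. This excludes all
but countably many $\nu$, and \eqref{susy} follows by rationality.

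The diagonal entries of $X$ are even in $r$, and the others are odd.
By \eqref{R}, the operator $R_{(k,j,i)}$ vanishes unless
$j\equiv k-i$ modulo $2$. For $j=1$ we have $R_\alpha=-X_\alpha/2$,
which gives $d$ and $\delta$.

Now we take residues in \eqref{susy} at $-\rho_\alpha$ and use
\eqref{residue}. For $\alpha=(2,j,1)$, the coefficient of
$r^{\ell_\alpha}$ in the first identity yields
$$
0=(\ell_\alpha-a-1)R_\alpha=\frac{(j-1)(j-2a-1)}{2j}\,R_\alpha.
$$
For $\alpha=(1,j,2)$, the second identity yields
$$
0=(\ell_\alpha+a)R_\alpha=\frac{(j-1)(j+2a+1)}{2j}\,R_\alpha.
$$
Since $a$ is irrational, $R_\alpha=0$ for $j>1$ in both cases.
Finally, \eqref{AB} is the coefficient of $r^N$ in the residue of the
third identity at $\nu=-N$.
\end{proof}

\begin{lemm}\label{polynomial} The operator
$(\nu-a)\prod_{1\le k\le j/2}(\nu+k)\,f_{1,j}(\nu)$ is a polynomial
in $\nu$ and $t$.
\end{lemm}

\begin{proof} By \eqref{f-explicit}, it is a polynomial in $(\nu,t)$
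divided by a scalar polynomial which is monic in $\nu$. Division in
$\nu$ gives a quotient and a remainder which are polynomials in
$(\nu,t)$. For irrational $t$, Lemma \ref{letters} and \eqref{words}
show that $f_{1,j}$ has at most simple poles, located at
$-\rho_{(2,1,1)}=a$ and at $-k$ with $2k\le j$. So the remainder
vanishes for irrational $t$, and hence identically.
\end{proof}

With $\kappa_N$ as in \eqref{kappa}, we define an operator on
$\Omega^p$ by
\begin{equation}\label{L}
\kappa_NL_{2N}^{(p)}
=-\Res_{\nu=-N}\big((\nu-a)f^{[p]}_{1,2N}(\nu)\big).
\end{equation}
By Lemma \ref{polynomial}, it is a polynomial in $t$. For irrational
$t$, both sides of \eqref{AB} are equal to $\kappa_NL_{2N}^{(p)}$.

For $t=\f$ and $\omega\in\Omega^p$, the series $U\psi_1(\nu)\omega$
is the coclosed formal eigenform with leading term $r^{a+\nu}\omega$.
So \eqref{L} is the Poincar\'e-Einstein construction of the
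Branson-Gover operators, given in Section 5 of \cite{AG} (there with
$2N\le n-2p$ for even $n$) and used in \cite{FS2}. We take it as
their definition for all $p$ and $N$, and check the basic properties.

We multiply \eqref{law} by $\nu-a$ and take residues at $-N$. By
Lemma \ref{polynomial}, the terms with $l<2N$ do not contribute. The
components of a $p$-form in the two frames differ by the factor
$e^{-p\varphi}$. Hence
$$
e^{(a+N)\varphi}\circ L_{2N}^{(p)}(e^{2\varphi}g)
=L_{2N}^{(p)}(g)\circ e^{(a-N)\varphi}.
$$
Only $X_1$ and $X_2$ contribute to the part of order $2N$, and their
principal symbols are those of a flat metric. For a flat metric,
$q=rd$ and $\Phi=0$. Then the off-diagonal entries of $X$ annihilate
the coclosed forms in the first summand and the closed forms in the
second. On these, the calculation of Example \ref{scalar} applies,
and \eqref{AB} gives the leading part \eqref{leading}. Also,
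\begin{equation}\label{L0}
L_{2N}^{(0)}=(-1)^N\Big(\f+N\Big)P_{2N}.
\end{equation}
Finally, the (locally defined) Hodge star of $g_+$ takes
$(\nu-a)\psi_1^{[p]}$ to
$(\nu-a)\psi_2^{[n-p+1]}=d_+\psi_1^{[n-p]}$. For $p\ge\f$, the
residues at $-N$ give $\star L^{(p)}_{2N}=-L^{(n-p)}_{2N}\star$. So
it suffices to know the operators for $p\le\f$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Recursive formulas for Branson-Gover operators}\label{BG-rec}

By Lemma \ref{letters}, the words for the degree $p$ are formed from
the following letters.
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c|c|c}
\text{letter}&\text{map}&\text{degree}&\ell&\rho\\ \hline
A_k=\kappa_kL^{(p)}_{2k}/(a+k)&\Omega^p\to\Omega^p&2k&k&k\\
B_k=\kappa_kL^{(p-1)}_{2k}/(a+1-k)&\Omega^{p-1}\to\Omega^{p-1}&2k&k&k\\
d&\Omega^{p-1}\to\Omega^p&1&-a&a+1\\
\delta&\Omega^p\to\Omega^{p-1}&1&a+1&-a
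\end{array}
$$
Let $K^\downarrow_{2N}=\sum c_IR_I$, where $I$ runs over all words of
degree $2N$ in these letters which lead from $\Omega^p$ to
$\Omega^p$. Let $K^\uparrow_{2N}$ be the same sum, again over words
from $\Omega^p$ to $\Omega^p$, for the table with $(p,a)$ replaced by
$(p+1,a-1)$. Thus
$$
K^\downarrow_{2N}=\frac{\kappa_N}{a+N}L^{(p)}_{2N}+\cdots, \qquad
K^\uparrow_{2N}=\frac{\kappa_N}{a-N}L^{(p)}_{2N}+\cdots,
$$
where the omitted terms are compositions of $d$, $\delta$ and
Branson-Gover operators of lower order.

\begin{thm}[{\bf Recursive formulas on forms}]\label{forms} Let
$0\le p\le n$, $a=\f-p$ and $N\ge1$.
\begin{enumerate}
\item[(a)] If $n$ is odd or $2N\le n-2p$, then $K^\downarrow_{2N}$
has order at most two. More precisely,
\begin{equation}\label{forms-two}
4NK^\downarrow_{2N}=(\NN+\dot\Phi)_{2N},
\end{equation}
where the subscript on the right denotes the coefficient of $r^{2N}$.
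\item[(b)] If $n$ is odd or $2N<n-2p$, then
\begin{equation}\label{forms-zero}
K^\downarrow_{2N}-K^\uparrow_{2N}=\Phi_{2N}.
\end{equation}
In particular, this difference has order zero.
\end{enumerate}
\end{thm}

\begin{proof} For irrational $t$, Theorem \ref{inversion}, Lemma
\ref{letters} and \eqref{X-forms} in the degrees $p$ and $p+1$ give
$$
4NK^\downarrow_{2N}=(\NN+\dot\Phi)_{2N}, \qquad
4NK^\uparrow_{2N}=(\NN-\dot\Phi)_{2N}.
$$
Since $(\dot\Phi)_{2N}=2N\Phi_{2N}$, both identities follow for such
$t$. The operators $L_{2k}$ are polynomials in $t$. So it suffices to
check that no denominator vanishes at $t=\f$.

Apart from positive integers, the denominators in
$K^\downarrow_{2N}$ are among
$$
2a, \quad 2a+2, \quad a+k \;\;(k\le N), \qquad
a-k, \quad a+1\pm k \;\;(k<N),
$$
up to sign. Those in $K^\uparrow_{2N}$ are among
$$
2a, \quad 2a-2, \quad a-k \;\;(k\le N), \qquad
a+k, \quad a-1\pm k \;\;(k<N).
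$$
For odd $n$, none of these vanishes, since $a$ is not an integer. For
even $n$, the first list is positive if $N\le a$, and the second if
$N<a$.
\end{proof}

\begin{ex} For $N=2$ there are six words, and \eqref{forms-two}
becomes
\begin{multline*}
\frac{L^{(p)}_4}{a+2}=\frac{(L^{(p)}_2)^2}{(a+1)^2}
-\frac{4\,(L^{(p)}_2d\delta+d\delta L^{(p)}_2)}{(a-1)(a+1)^2}\\
+\frac{8\,dL^{(p-1)}_2\delta}{a(a+2)^2}
-\frac{4\,(d\delta)^2}{a(a+1)^2}-4(\NN+\dot\Phi)_4.
\end{multline*}
For $p=0$ this is $P_4=P_2^2+\M_4$.
\end{ex}

For $p=0$, only the letters $A_k$ occur in $K^\downarrow_{2N}$, and
part (a) is Juhl's formula in its full range. Part (b) goes further.

\begin{corr}\label{scalar-zero} Let $n$ be odd or $2N<n$. Then
$$
P_{2N}=\Big(\f-N\Big)2^{2N-1}(N-1)!^2
\big(N(\log v)_{2N}-K'_{2N}\big),
$$
where $K'_{2N}$ consists of the terms of
$K^\downarrow_{2N}-K^\uparrow_{2N}$, for $p=0$, with at least two
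letters. It is a polynomial in $d$, $\delta$, $P_{2k}$ and
$L^{(1)}_{2k}$, $k<N$, whose coefficients are rational functions of
$n$.
\end{corr}

\begin{proof} On functions, $\Phi=\frac12\theta\log v$. By
\eqref{kappa} and \eqref{L0}, the two one-letter terms in
\eqref{forms-zero} add up to
$P_{2N}/\big((\f-N)2^{2N-1}(N-1)!^2\big)$.
\end{proof}

For even $n$ and $2N>n-2p$, some terms of $K^\downarrow_{2N}$ have
vanishing denominators. We remove them by summing part of the
expansion in advance. For a composition $J=(J_1,\dots,J_s)$, let
$c_J=\prod_{l<s}(J_l+J_{l+1})^{-1}$ and $A_J=A_{J_1}\cdots A_{J_s}$.
Define $A'_J$ in the same way from
$A'_k=\kappa_kL^{(p-1)}_{2k}/(a+1+k)$. We also need the operators
$$
G_k=\Res_{\nu=-k}f^{[p]}_{1,2k+1}(\nu):\Omega^p\to\Omega^{p-1}.
$$
By Lemma \ref{polynomial}, they are rational in $t$ without poles for
$a\ge0$. By \eqref{words},
\begin{equation}\label{G}
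(k-a)G_k=\delta A_k.
\end{equation}
So only $G_a$ is an additional operator. It plays the role of the
gauge companion of the critical operator (compare \cite{BG} and
Theorem 1.2 of \cite{AG}).

\begin{thm}[{\bf Recursive formulas in all orders}]
\label{all-orders} For every $n\ge3$, $0\le p\le\f$ and $a=\f-p$, the
following identity of formal series holds on $\Omega^p$:
\begin{multline}\label{resummed}
\sum_{N\ge1}\frac{(\NN+\dot\Phi)_{2N}}{4N}\,r^{2N}
=\sum_Jr^{2|J|}c_JA_J\\
+\frac{r^2D(r)}{2a+2}
\Big(1+\sum_J\frac{r^{2|J|}c_JA'_J}{J_s+a+1}\Big)
\Big(\delta+\sum_Jr^{2|J|}c_J\,G_{J_1}A_{J_2}\cdots A_{J_s}\Big).
\end{multline}
The sums over $J$ run over all non-empty compositions.
\end{thm}

The coefficient of $r^{2N}$ expresses $L^{(p)}_{2N}$, up to a
second-order operator, through $\delta$, the operators $L_{2k}$ and
$G_k$ with $k<N$, and the Taylor coefficients of the first-order
family $D(r)$. For $p=0$, the second line is absent.

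\begin{proof} All terms are continuous in $t$ for $a\ge0$. So we may
assume that $t$ is irrational. Then the left-hand side is
$\sum r^{|I|}c_IR_I$, summed over all words from $\Omega^p$ to
$\Omega^p$. The words without $\delta$ give the first sum on the
right. We cut any other word at its rightmost $\delta$. To the right
of this letter stands a possibly empty product of the $A_k$. To its
left stands an arbitrary word from $\Omega^{p-1}$ to $\Omega^p$. By
\eqref{words} and \eqref{G}, these words contribute
$$
r\,e_1f_2^{[p]}(a+1)
\Big(\delta+\sum_Jr^{2|J|}c_J\,G_{J_1}A_{J_2}\cdots A_{J_s}\Big).
$$
It remains to calculate the first factor. The third identity in
\eqref{susy}, for the degree $p-1$, shows that
$$
\eta(\nu):=(\nu+a+1)\,e_1f_2^{[p]}(\nu)=q\,e_1f_1^{[p-1]}(\nu).
$$
By \eqref{words}, the poles of $f_2^{[p]}$ lie at $-a-1$ and at
negative integers. So $\eta$ has no pole at $a+1$. Therefore, when we
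apply $qe_1$ to the expansion \eqref{partial} of $f_1^{[p-1]}$, the
term of the letter $\delta$ drops out:
$$
\eta(\nu)=q+\sum_{k\ge1}\frac{r^{2k}\eta(k)A'_k}{\nu+k}.
$$
Iteration gives
$\eta(\nu)=q\big(1+\sum_Jr^{2|J|}c_JA'_J/(\nu+J_s)\big)$. We set
$\nu=a+1$ and obtain \eqref{resummed}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comments and open problems}\label{comments}

The Einstein condition was used only to make the operators depend on
$g$ alone. All identities hold, in every degree, for an arbitrary
smooth even family $g_r$. In particular, they apply beyond the order
$n$ in even dimensions when $g$ is Einstein or locally conformally
flat, since $g_r$ then has a canonical choice \cite{FG1}.

The resonances excluded in Theorem \ref{main}(b) do occur. Let $n$ be
even. By \eqref{susy} with $p=0$, the coefficient
$f^{[1]}_{2,n}(\nu)$ has a double pole at $\nu=-\f$, and its leading
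Laurent coefficient is a non-zero multiple of $P_n$. Thus the
expansion \eqref{partial} into simple poles fails for $1$-forms. For
forms, Theorem \ref{all-orders} circumvents this. For a general
resonant bundle we have only Theorem \ref{main}(c). We do not know
whether its Laurent coefficients can always be traded for conformally
covariant operators and companions such as $G_a$.

By \eqref{lr}, the weights of $R_\alpha$ are those for which the
Casimir operator of the conformal group has the same eigenvalue on
source and target. This condition also underlies the construction of
invariant operators by curved Casimirs \cite{CGS}. We have not
compared the operators $R_\alpha$ with those of \cite{CGS}. Likewise,
our theorems concern the Poincar\'e-Einstein versions of $\D_{2N+1}$
and $L^{(p)}_{2N}$, and we add nothing to the known comparisons with
the ambient and tractor constructions in \cite{HS}, \cite{F} and
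\cite{BG}. Finally, it would be useful to know which $R_\alpha$
vanish for a general bundle. For spinors and forms, the answer came
from first-order operators which commute with the Laplacian.

\end{document}
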